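\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\tikzset{dot/.style={circle,fill,inner sep=1.2pt}}
\newcommand{\Strip}{%
  \foreach \p/\n in {0/0,1/1,2/2,3/3,4/4,5/5,6/6,7/0}{
    \node[dot] (a\p) at (\p,0) {};
    \node[dot] (b\p) at (\p,1) {};
    \node[font=\scriptsize] at (\p,-0.33) {$a_{\n}$};
    \node[font=\scriptsize] at (\p,1.33) {$b_{\n}$};
  }
  \foreach \p/\n in {0/1,1/2,2/3,3/4,4/5,5/6,6/7}{
    \draw[gray!45,->] (a\p)--(a\n);
    \draw[gray!45,->] (a\p)--(b\n);
    \draw[gray!45,->] (b\p)--(a\n);
    \draw[gray!45,->] (b\p)--(b\n);
  }
}

\title{A short proof that induced-saturated graphs exist for even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

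\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$H$-induced-saturated} if it contains no induced copy of $H$, but acquires one whenever a single edge is added or deleted.
Choi recently proved that such a graph exists when $H$ is an even cycle of length at least $8$.
We give a short, self-contained proof of this theorem.
We use a variant of Choi's graph whose vertices are the arcs of a doubled directed cycle of odd length.
Because the length is odd, one family of induced paths handles every non-edge, with no exceptional cases.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and write $P_n$ and $C_n$ for the path and the cycle with $n$ vertices.
For a graph $H$, call a graph $G$ \emph{$H$-induced-saturated} if $H$ is not an induced subgraph of $G$, but is an induced subgraph of every graph obtained from $G$ by adding or deleting one edge.

The notion goes back to Martin and Smith~\cite{MS}, who showed that no graph is $P_4$-induced-saturated.
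Axenovich and Csik\'os~\cite{AC} asked what happens for longer paths.
Following work of R\"aty~\cite{Raty} and of Cho, Choi, and Park~\cite{CCP}, Dvo\v{r}\'ak~\cite{Dvorak} gave a $P_n$-induced-saturated graph for every $n\ge6$.

For cycles, Behrens et al.~\cite{BESYY} settled $C_4$ and all odd lengths from $5$ on.
Fan, Hajebi, Hajebi, and Spirkl~\cite{FHHS} found examples for $C_6$, $C_8$, and $C_{10}$.
They also showed that the deletion requirement alone can be met for every even cycle, as Tennenhouse~\cite{Tennenhouse} had done for the addition requirement.
Choi~\cite{Choi} then settled all remaining lengths.

\begin{theorem}[Choi~\cite{Choi}]\label{thm:main}
A $C_{2q+2}$-induced-saturated graph exists for each integer $q\ge3$.
\end{theorem}

Choi's graph is a ring of $2q$ blocks with four vertices each.
The proof in~\cite{Choi} classifies the pairs of vertices up to automorphism, and excludes an induced $C_{2q+2}$ by three counting lemmas and a further case analysis.
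It then treats the non-edges with five families of paths and three sporadic paths.

This note gives a simpler proof.
We keep Choi's blocks and the way consecutive blocks are joined, but make three changes.
First, we use $2q+1$ blocks.
Any two blocks are then an even number of steps apart in one of the two directions around the ring, so a single family of paths serves all non-edges.
Second, we regard the vertices as arcs of a digraph.
Induced paths then come from directed paths, and no classification of pairs is needed.
Third, we exclude an induced $C_{2q+2}$ using one local lemma about two arcs with a common tail, without following the cycle from block to block.

Besides the local pattern and its terminology, we take from~\cite{Choi} the parity count on connections, the use of triangles and $6$-cycles as obstructions, and the cycle that appears when a matching edge is deleted.
Our paths have the shape of those used there for pairs at even block distance.
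The adjacency rule for arcs is the one familiar from incidence coloring~\cite{BM}.
The cross edges alone form a Praeger--Xu graph~\cite{PX}, for which the description by arcs is standard.

Section~\ref{sec:properties} introduces our graph $F_q$, and Section~\ref{sec:nocycle} shows that it has no induced $C_{2q+2}$.
Sections~\ref{sec:add} and~\ref{sec:delete} treat the addition and the deletion of an edge.
No outside result is used.

\section{Properties of the graph $F_q$}
\label{sec:properties}

Fix $q\ge3$.
Take pairwise disjoint two-element sets $L_i$ for $i\in\mathbb Z_{2q+1}$.
We call these sets \emph{layers} and their elements \emph{nodes}.
Let $D$ be the digraph with an arc $xy$, having \emph{tail} $x$ and \emph{head} $y$, whenever $x\in L_i$ and $y\in L_{i+1}$ for some $i$.

The vertices of $F_q$ are the $8q+4$ arcs of $D$.
Two distinct arcs are joined by
\begin{enumerate}
\item a \emph{matching edge} if they have the same tail;
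\item a \emph{cross edge} if the head of one is the tail of the other.
\end{enumerate}
There are no other edges.
Thus two distinct arcs are adjacent exactly when the tail of one is an end of the other; sharing a head does not make them adjacent.

The \emph{block} $B_i$ consists of the four arcs with tail in $L_i$, and the edges between $B_i$ and $B_{i+1}$ form the $i$th \emph{connection}.
We will write $L_i=\{a_i,b_i\}$.
The definition of $F_q$ does not depend on which layer is numbered $0$, or on which node of $L_i$ is called $a_i$, so we may choose these names as convenient.

A directed path always has at least one arc and no repeated node.

\begin{lemma}\label{lem:paths}
The arcs of a directed path of $D$ induce a path in $F_q$, and the arcs of a directed cycle induce a cycle.
Moreover, let $P$ and $R$ be arc-disjoint directed paths with the same first node and no other common node, except that they may have the same last node.
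Then the arcs of $P$ and $R$ together induce a path in $F_q$ from the last arc of $P$ to the last arc of $R$.
\end{lemma}

\begin{proof}
The arcs of a directed path or cycle have distinct tails, so two of them are adjacent exactly when they are consecutive.
The only common node of $P$ and $R$ that is the tail of an arc of either path is their first node.
Hence the only edge between an arc of $P$ and an arc of $R$ joins the two first arcs.
\end{proof}

\section{The graph $F_q$ has no induced $C_{2q+2}$}
\label{sec:nocycle}

Let $Q$ be an induced cycle of $F_q$ of length at least $8$, and let $c_i$ count its edges in the $i$th connection.
A cycle has an even number of edges with exactly one end in $B_i$, so $c_{i-1}+c_i$ is even.
Therefore the $c_i$ are all even or all odd.

Call a node a \emph{fork} if both arcs leaving it are vertices of $Q$.
The forks correspond bijectively to the matching edges of $Q$.
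An arc entering a node forms a triangle with the two arcs leaving that node, so
\begin{equation}\label{eq:fork}
\text{no arc in $V(Q)$ enters a fork.}
\end{equation}

\begin{lemma}\label{lem:fork}
If $L_i$ contains a fork, then it contains only one, $c_i\ge2$, and $c_{i-1}\le1$.
\end{lemma}

\begin{proof}
Write $L_i=\{x,x'\}$ and $L_{i+1}=\{y,y'\}$, where $x$ is a fork.
By~\eqref{eq:fork}, the neighbor of $xy$ on $Q$ other than $xy'$ is an arc $f$ leaving $y$.
Likewise, $xy'$ has a neighbor $f'$ on $Q$ that leaves $y'$.
Thus $c_i\ge2$.

If $x'$ were also a fork, then $Q$ would contain the $6$-cycle $xy,\,f,\,x'y,\,x'y',\,f',\,xy'$, which is impossible.
So at most one arc in $V(Q)$ leaves $x'$.
By~\eqref{eq:fork}, every edge counted by $c_{i-1}$ is incident with that arc.
If the arc exists, then one of its two neighbors on $Q$ is $f$ or $f'$.
Hence $c_{i-1}\le1$.
\end{proof}

\begin{proposition}\label{prop:free}
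No induced cycle of $F_q$ has length $2q+2$.
\end{proposition}

\begin{proof}
Suppose that $Q$ has length $2q+2$.
If there is no fork, then $Q$ has only cross edges, and each of its vertices has at most one neighbor on $Q$ in the next block.
Each then has exactly one, since $Q$ has as many edges as vertices.
So we can traverse $Q$ advancing one block at every step, and $2q+1$ divides $2q+2$, which is false.
Hence there is a fork.

By Lemma~\ref{lem:fork}, some $c_i$ is at least $2$.
If the $2q+1$ numbers $c_i$ were odd, their sum would be at least $2q+3$, so they are even.
The number of forks, which is $2q+2-\sum_i c_i$, is therefore even, and so at least $2$.

By Lemma~\ref{lem:fork} again, there are forks in two different layers $L_i$ and $L_j$, and the even numbers $c_{i-1}$ and $c_{j-1}$ are both $0$.
Now $Q$ meets $B_i$ and $B_j$, but avoids two connections that together separate these blocks.
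This is impossible because $Q$ is connected.
\end{proof}

\section{Adding a non-edge}
\label{sec:add}

\begin{proposition}\label{prop:add}
Any two distinct non-adjacent vertices $u,v$ of $F_q$ are the ends of an induced path on $2q+2$ vertices.
\end{proposition}

\begin{proof}
Let the heads of $u$ and $v$ lie in $L_i$ and $L_j$.
The residues of $j-i$ and $i-j$ in $\{0,\ldots,2q\}$ are both $0$ or have sum $2q+1$, so one of them is even.
Exchanging $u$ and $v$ if needed, we have $j-i\equiv2t\pmod{2q+1}$ with $0\le t\le q$.
Put
\[
k=q+1-t\qquad\text{and}\qquad \ell=q+1+t,
\]
and renumber the layers so that the heads of $u$ and $v$ lie in $L_k$ and $L_\ell$, respectively.

Since $u$ and $v$ are non-adjacent, they share no node except possibly a common head.
We may therefore name the nodes so that $u=a_{k-1}a_k$ and $v=b_{\ell-1}z$, where $z=b_\ell$ if the heads differ and $z=a_k$ if they coincide.
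Consider
\[
P=a_0a_1\cdots a_k\qquad\text{and}\qquad R=a_0b_1\cdots b_{\ell-1}z;
\]
see Figure~\ref{fig:add}.
As $1\le k\le q+1\le\ell\le2q+1$, these are directed paths with last arcs $u$ and $v$.
(When $\ell=2q+1$, the path $R$ ends at $b_0\ne a_0$.)
They share only $a_0$ and possibly their last node.
By Lemma~\ref{lem:paths}, their $k+\ell=2q+2$ arcs induce a path from $u$ to $v$.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1.3cm,y=1cm,>=stealth]
\Strip
\foreach \p/\n in {a0/a1,a1/a2,a2/a3,a0/b1,b1/b2,b2/b3,b3/b4,b4/b5}{
  \draw[very thick,->] (\p)--(\n);
}
\node at (2.5,-0.22) {$u$};
\node at (4.5,1.22) {$v$};
\end{tikzpicture}
\caption{The digraph $D$ for $q=3$, with $L_0$ drawn twice. The bold arcs form $P$ and $R$ for $t=1$.}
\label{fig:add}
\end{figure}

\section{Deleting an edge}
\label{sec:delete}

For each edge $uv$ of $F_q$, we find an induced $C_{2q+1}$ through $uv$ and a further vertex $w$ whose neighbors on this cycle are exactly $u$ and $v$.
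Once $uv$ is deleted, the path $u,w,v$ takes its place, giving an induced $C_{2q+2}$.

\subsection*{Deleting a matching edge}

Name the nodes so that $u=a_0a_1$ and $v=a_0b_1$.
By Lemma~\ref{lem:paths}, the $2q$ arcs of
\[
a_0a_1\cdots a_q\qquad\text{and}\qquad a_0b_1\cdots b_{q-1}a_q
\]
induce a path through $uv$.
The arc $a_qa_{q+1}$ is adjacent to just the two ends of this path, and so completes an induced $C_{2q+1}$.
Take $w=a_{2q}a_0$.
Since $2q>q+1$, the node $a_{2q}$ is not an end of any arc of the cycle.
So the neighbors of $w$ on the cycle are the arcs leaving $a_0$, namely $u$ and $v$.

\subsection*{Deleting a cross edge}

Name the nodes so that $u=a_0a_1$ and $v=a_1a_2$.
By Lemma~\ref{lem:paths}, the arcs of the directed cycle $a_0a_1\cdots a_{2q}a_0$ induce a $C_{2q+1}$ through $uv$.
Take $w=a_1b_2$.
Its neighbors on the cycle are the arcs with an end at $a_1$, namely $u$ and $v$.

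\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:free} shows that $F_q$ has no induced $C_{2q+2}$.
A new edge closes the path given by Proposition~\ref{prop:add} into an induced $C_{2q+2}$, and the two cases above produce one after any deletion.
Thus $F_q$ is the required graph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
M.~Axenovich and M.~Csik\'os.
Induced saturation of graphs.
\emph{Discrete Math.} 342 (2019), 1195--1212.

\bibitem{BESYY}
S.~Behrens, C.~Erbes, M.~Santana, D.~Yager, and E.~Yeager.
Graphs with induced-saturation number zero.
\emph{Electron. J. Combin.} 23(1) (2016), P1.54.

\bibitem{BM}
R.~A. Brualdi and J.~J. Quinn Massey.
Incidence and strong edge colorings of graphs.
\emph{Discrete Math.} 122 (1993), 51--58.

\bibitem{CCP}
E.-K. Cho, I.~Choi, and B.~Park.
On induced saturation for paths.
\emph{European J. Combin.} 91 (2021), 103204.

\bibitem{Choi}
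I.~Choi.
Induced-saturated graphs exist for even cycles.
arXiv:2608.24202, 2026.

\bibitem{Dvorak}
V.~Dvo\v{r}\'ak.
$P_n$-induced-saturated graphs exist for all $n\ge6$.
\emph{Electron. J. Combin.} 27(4) (2020), P4.43.

\bibitem{FHHS}
X.~Fan, S.~Hajebi, S.~Hajebi, and S.~Spirkl.
Halfway to induced saturation for even cycles.
arXiv:2505.24100, 2025.

\bibitem{MS}
R.~R. Martin and J.~J. Smith.
Induced saturation number.
\emph{Discrete Math.} 312 (2012), 3096--3106.

\bibitem{PX}
C.~E. Praeger and M.-Y. Xu.
A characterization of a class of symmetric graphs of twice prime valency.
\emph{European J. Combin.} 10 (1989), 91--102.

\bibitem{Raty}
E.~R\"aty.
Induced saturation of $P_6$.
\emph{Discrete Math.} 343 (2020), 111641.

\bibitem{Tennenhouse}
C.~M. Tennenhouse.
Induced subgraph saturated graphs.
\emph{Theory Appl. Graphs} 3(2) (2016).

\end{thebibliography}

\end{document}
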